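\documentclass[leqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHm}{\mathcal{H}^{\mathrm{main}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\q}{/\!/}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ord}{\mathrm{ord}}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
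\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
{\theoremstyle{citing}\newtheorem*{custom}{}}

\begin{document}

\title{Two smoothness theorems for invariant Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an arbitrary reductive group $G$ act on a smooth affine variety $W$. We prove that the main component of the invariant Hilbert scheme is smooth whenever $W\q G$ is a surface, and we determine it. In any dimension, it follows that the Hilbert-Chow morphism is a resolution outside a subset of codimension three. We also prove that the invariant deformations of the affinization of a finite cover of an adjoint orbit are unobstructed. Hence, for every semisimple Lie algebra, the connected component of a normal nilpotent orbit closure in the invariant Hilbert scheme is an affine space. These results were known for finite groups, for tori, and for $\mathfrak{sl}_n$.
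\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec intro}

We work over $k=\mathbb{C}$. Let $G$ be a reductive group, not necessarily connected, and let $W$ be a smooth affine $G$-variety. For a function $h:\Irr(G)\to\mathbb{N}$, the invariant Hilbert scheme $\Hilb_h^G(W)$ of Alexeev and Brion \cite{AB} parametrizes the $G$-stable closed subschemes of $W$ whose coordinate ring contains each irreducible module $M$ with multiplicity $h(M)$. We write $\HH$ for this scheme when $h$ is the Hilbert function $h_0$ of the general fibers of the quotient morphism $\nu:W\to W\q G$. It has a \emph{main component} $\HHm$, and the \emph{Hilbert-Chow morphism} $\gamma:\HHm\to W\q G$ is projective and birational.

Terpereau \cite{Ter} asked when $\gamma$ is a resolution of singularities. The model results concern finite groups: the answer is positive in dimension two \cite{IN,Is} and for subgroups of $SL_3$ \cite{BKR}. A second series of smooth invariant Hilbert schemes was found by Jansou and Ressayre \cite{JR}, who showed that the components containing the orbit closures of $\mathfrak{sl}_n$ are affine spaces. For infinite non-abelian groups, smoothness has mostly been established one family at a time. Lehn and Terpereau \cite{LT} developed an invariant deformation theory and an algorithm for this purpose, and used them to show that $\HHm$ is smooth for classical representations of $SO_3$ and $GL_3$, although $\HH$ is not.

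In this article we prove two smoothness theorems with no restriction on the type or the rank of the group, one for each of these two series. The first settles Terpereau's question in dimension two. Its statement involves a feature that finite groups do not have: $\nu$ may contract a prime divisor $D\subset W$ to a point. The order of vanishing along $D$ then defines a valuation of the function field of $W\q G$. We call a resolution of $W\q G$ \emph{adapted} if each of these valuations is given by one of its exceptional curves.

\begin{custom}[Theorem \ref{thm surface} and Corollary \ref{cor codim two}]
Let $G$ be a reductive group and $W$ a smooth affine $G$-variety.
\begin{enumerate}
\item If $\dim(W\q G)=2$, then $\HHm$ is smooth, and $\gamma:\HHm\to W\q G$ is the smallest adapted resolution. If $\nu$ contracts no divisor, this is the minimal resolution.
\item In any dimension, $\HHm$ is smooth over the complement of a closed subset of codimension at least three in $W\q G$.
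\end{enumerate}
\end{custom}

The second theorem is an unobstructedness statement. It applies to the normalization of every adjoint orbit closure, in any equivariant linear embedding.

\begin{custom}[Theorems \ref{thm unobstructed} and \ref{thm affine space}]
Let $G$ be a connected semisimple group with Lie algebra $\g$.
\begin{enumerate}
\item Let $O$ be a finite $G$-equivariant cover of an adjoint orbit, and embed $Z=\Spec(k[O])$ equivariantly in a $G$-module. Then the invariant Hilbert scheme of this module is smooth at $[Z]$.
\item Let $Z=\overline{G\cdot e}\subset\g$ be a normal nilpotent orbit closure. Then the connected component of $[Z]$ in the invariant Hilbert scheme of $\g$ is an affine space of dimension $\dim(\g_e^*)^{G_e}$, and all its points are normal orbit closures.
\end{enumerate}
\end{custom}

Section \ref{sec limits} shows where these results stop. The main component can be singular in dimension three. In dimension two the whole scheme $\HH$ can be disconnected. In $\mathfrak{so}_8$ there are orbits whose component is not an affine space. The disconnected example is not a linear action, and we have not been able to decide whether $\HH=\HHm$ for all representations with a two-dimensional quotient.

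Here is an outline of the proofs. The main component is the smallest modification of $W\q G$ on which all modules of covariants become vector bundles. On an adapted resolution of a surface, these modules are the global sections of reflexive sheaves, and the vanishing of $H^1$ forces them to become vector bundles. It remains to see that every exceptional curve of the smallest adapted resolution is needed. The curves that come from contracted divisors are detected by the ideals of these divisors. For the other curves, we pass to an open subset of $W$ where no divisor is contracted, and the purity of the branch locus reduces the problem to a finite group. For the second theorem, we show that an invariant deformation of $Z$ automatically carries a Poisson structure. We lift it as a Poisson deformation by a theorem of Namikawa \cite{Na}, and then lift the group action.

Several cases of the first theorem were known, each with a conclusion about the whole scheme: finite groups \cite{IN,Is}, linear actions of tori \cite{GP,MT}, and actions all of whose orbits are closed \cite{Ma}. We use Ishii's theorem in our proof. Our arguments with vector bundles on resolutions adapt those of Artin and Verdier \cite{AV}, Esnault \cite{Es}, and Gustavsen and Ile \cite{GI}, who treat reflexive modules. Modules of covariants are in general not reflexive when a divisor is contracted. As for the second theorem, Poisson deformations of nilpotent orbit covers and their moment maps were studied by Namikawa \cite{Na} and Losev \cite{Lo}. What we add is the passage from invariant deformations to Poisson deformations, and its consequences for invariant Hilbert schemes. For $\mathfrak{sl}_n$, this replaces the explicit equations used in \cite{JR}.

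Section \ref{sec background} collects the facts we need about main components and surfaces. Section \ref{sec equi} treats equidimensional quotient morphisms in any dimension. The two theorems are proved in sections \ref{sec surface} and \ref{sec orbit}, and section \ref{sec examples} contains examples.

\section{Some background}\label{sec background}

Varieties are irreducible. We refer to \cite{Br} for the basic properties of invariant Hilbert schemes. To allow \'etale base change, we work in sections \ref{sec background} to \ref{sec surface} under the following assumption.

\begin{hypo}\label{hypo}
$G$ is reductive, $W$ is a smooth affine $G$-scheme of finite type, and $X:=W\q G$ is irreducible.
\end{hypo}

Then $G$ permutes the components of $W$ transitively, each of them dominates $X$, and $X$ is normal. We put $P:=k[W]$ and $A:=P^G$, and we denote by $K$ the fraction field of $A$.

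\subsection{Generalities on the main component}

For $M\in\Irr(G)$, the \emph{module of covariants} $P_{(M)}:=\Hom^G(M,P)$ is a finitely generated torsion-free $A$-module, and $h_0(M)$ is its rank. Since $h_0$ takes the value $1$ on the trivial module, $\HH$ is a scheme over $X$. An $X$-morphism $T\to\HH$ is the same as a $G$-stable ideal of $\OO_T\otimes_A P$ such that the sheaves of covariants of the quotient are locally free of ranks $h_0(M)$. The morphism $\HH\to X$ is projective, and is an isomorphism over the flat locus of $\nu$ \cite[Proposition 3.15]{Br}. The main component is the closure of the preimage of this locus, with its reduced structure.

This description is compatible with base change. If $X'\to X$ is a smooth morphism of affine varieties, then $W':=W\times_XX'$ satisfies Hypothesis \ref{hypo}, and
\begin{equation}\label{eq base change}
\HHm(G,W')\cong\HHm(G,W)\times_XX'.
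\end{equation}

\begin{definition}
Let $\CC(G,W)$ be the class of $A$-modules isomorphic to a direct summand of $Q^G$, where $Q$ is a finitely generated projective $P$-module with a compatible rational $G$-action.
\end{definition}

\begin{lemma}\label{lem summand}
The members of $\CC(G,W)$ are the direct summands of finite direct sums of modules of covariants.
\end{lemma}

\begin{proof}
We have $P_{(M)}=(P\otimes M^*)^G$. Conversely, given $Q$, choose a finite-dimensional $G$-submodule $V\subset Q$ which generates it. The map $\Hom_P(Q,P\otimes V)\to\Hom_P(Q,Q)$ is a surjection of rational $G$-modules, so it is surjective on invariants. Hence $P\otimes V\to Q$ splits equivariantly, and $Q^G$ is a summand of $(P\otimes V)^G$.
\end{proof}

Let $\pi:Y\to X$ be a birational morphism of varieties, and let $N$ be a finitely generated torsion-free $A$-module. We denote by $\pi^\flat N$ the quotient of $\pi^*N$ by its torsion. It is the $\OO_Y$-submodule generated by $N$ in the constant sheaf $N\otimes_AK$.

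\begin{lemma}\label{lem flattening}
With this notation:
\begin{enumerate}
\item The morphism $\pi$ factors through $\gamma:\HHm\to X$ if and only if $\pi^\flat N$ is locally free for all $N\in\CC(G,W)$. In particular, the $X$-scheme $\HHm$ depends only on the class $\CC(G,W)$.
\item If $E\subset\HHm$ is an irreducible curve contracted by $\gamma$, then $\gamma^\flat P_{(M)}$ has positive degree on $E$ for some $M\in\Irr(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem summand}, it is enough to consider the modules $P_{(M)}$. On $\HHm$, the sheaves of covariants of the universal family are locally free quotients of $\gamma^*P_{(M)}$ with the same generic rank. So they equal $\gamma^\flat P_{(M)}$, and the condition is necessary. Conversely, the $\OO_Y$-torsion of $\OO_Y\otimes_AP$ is a $G$-stable ideal with quotient $\bigoplus_M\pi^\flat P_{(M)}\otimes M$. If this is locally free, we obtain an $X$-morphism $Y\to\HH$. It factors through $\HHm$ because $Y$ is integral and dominates $X$. Such a factorization is unique, whence the last assertion.

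(2) A globally generated vector bundle on a complete curve has nonnegative degree, and in degree zero the associated map to the Grassmannian is constant. If all degrees were zero, all points of $E$ would therefore define the same ideal of $P$.
\end{proof}

\subsection{Surface singularities}\label{subsec surfaces}

Suppose that $X$ is a surface. By \cite[Theorem 1]{BGLM}, a reductive quotient of a smooth variety is of klt type. Hence $X$ has only quotient singularities, that is, singularities of the form $\AAA^2/\Gamma$ with $\Gamma$ finite \cite[\S4.1]{KM}. For representations, this goes back to Gurjar \cite{Gu}. In particular, the singularities of $X$ are rational.

Let $\pi:Y\to X$ be a resolution. Then $H^1(Y,\OO_Y)=0$, and $H^2(Y,-)$ vanishes on coherent sheaves because $X$ is affine and the fibers have dimension at most one. Therefore
\begin{equation}\label{eq vanishing}
H^1(Y,\FF)=0\quad\text{for every globally generated coherent sheaf $\FF$ on $Y$.}
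\end{equation}
We shall also use that a line bundle on $Y$ with nonnegative degree on every exceptional curve is globally generated \cite[Theorem 12.1]{Li}.

\section{The case of an equidimensional quotient morphism}\label{sec equi}

In this section, $X$ has any dimension. We say that $\nu$ is \emph{equidimensional} if all its fibers have dimension $\dim(W)-\dim(X)$.

\begin{proposition}\label{prop purity}
Assume that $\nu$ is equidimensional and that $X=S/\Gamma$, where $S$ is a smooth affine variety and $\Gamma$ is a finite group acting freely outside a subset of codimension at least two. Then $\CC(G,W)=\CC(\Gamma,S)$. Hence $\HHm(G,W)\cong\HHm(\Gamma,S)$ over $X$.
\end{proposition}

\begin{proof}
Let $S^\circ\subset S$ be the locus where $\Gamma$ acts freely, and put $X^\circ=S^\circ/\Gamma$ and $W^\circ=\nu^{-1}(X^\circ)$. As $\nu$ is equidimensional, the complement of $W^\circ$ has codimension at least two in the smooth scheme $W$. By the Zariski-Nagata purity theorem, the finite \'etale cover $W^\circ\times_XS\to W^\circ$ extends to a finite \'etale cover $\widetilde W\to W$. By normality,
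\[
\widetilde P:=k[\widetilde W]=\OO(W^\circ\times_XS).
\]
Thus $G\times\Gamma$ acts on $\widetilde P$, with
\[
\widetilde P^{\,G}=\OO(S^\circ)=k[S]\qquad\text{and}\qquad\widetilde P^{\,\Gamma}=\OO(W^\circ)=P.
\]

Since $\widetilde P$ is a finitely generated projective $P$-module, the first equality shows that $k[S]\in\CC(G,W)$. The modules of covariants of $\Gamma$ are summands of $k[S]$, so $\CC(\Gamma,S)\subset\CC(G,W)$.

The fibers of $\widetilde W\to S$ are finite over fibers of $\nu$. So this is an equidimensional morphism between smooth schemes, and it is flat. Hence $\Hom^G(M,\widetilde P)$ is a finitely generated projective $k[S]$-module with a $\Gamma$-action. Its module of $\Gamma$-invariants is $P_{(M)}$, which gives the other inclusion. We conclude by Lemma \ref{lem flattening}.
\end{proof}

\begin{corollary}\label{cor equi}
Assume that $\nu$ is equidimensional.
\begin{enumerate}
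\item If $X$ is a surface, then $\gamma:\HHm\to X$ is the minimal resolution.
\item If $X$ is a Gorenstein threefold with only quotient singularities, then $\gamma:\HHm\to X$ is a crepant resolution.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $X$ has only quotient singularities, and the assertions are \'etale local on $X$. By Artin approximation and \eqref{eq base change}, we may assume that there is an \'etale morphism $X\to\AAA^n/\Gamma$ whose image contains the class of the origin, where $\Gamma\subset GL_n$ is finite and contains no pseudo-reflection. Put $S:=X\times_{\AAA^n/\Gamma}\AAA^n$. It is smooth. It is also connected, because $\Gamma$ permutes its components transitively and has a fixed point. By Proposition \ref{prop purity} and \eqref{eq base change}, $\HHm$ is the pullback to $X$ of $\HHm(\Gamma,\AAA^n)$.

For $n=2$, the latter is the minimal resolution of $\AAA^2/\Gamma$ by \cite[Theorem 3.1]{Is}. In case (2), we have $\Gamma\subset SL_3$, and it is a crepant resolution by \cite[Theorem 1.2]{BKR}.
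\end{proof}

\section{Quotients of dimension two}\label{sec surface}

\subsection{Setting and main result}

Assume that $X$ is a surface. For a prime divisor $D\subset W$, consider the valuation ring
\[
R_D:=\OO_{W,D}\cap K.
\]
If $\nu(D)$ is dense in $X$, then $R_D=K$. If $\nu(D)$ is dense in a curve, then $R_D$ is the local ring of $X$ along this curve. Otherwise $\nu(D)$ is a point, and we say that $D$ is \emph{contracted}. There are finitely many contracted divisors, since none of them meets the preimage of the flat locus of $\nu$. There are none if and only if $\nu$ is equidimensional.

Let $D$ be contracted. The function field $k(D)$ has transcendence degree $\dim(W)-1$ over $k$, and at most $\dim(W)-2$ over the residue field of $R_D$. So this residue field is transcendental over $k$. By Zariski's lemma \cite[Lemma 2.45]{KM}, $R_D$ is the local ring of an exceptional curve on some resolution of $X$.

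\begin{definition}
A resolution $\pi:Y\to X$ is \emph{adapted} if, for every contracted divisor $D$, the ring $R_D$ is the local ring of a curve on $Y$.
\end{definition}

Adapted resolutions exist, by what we have just said.

\begin{theorem}\label{thm surface}
Assume Hypothesis \ref{hypo} and $\dim(X)=2$. Then $\gamma:\HHm\to X$ is an adapted resolution, and every adapted resolution factors through it.
\end{theorem}

\begin{corollary}\label{cor codim two}
Assume Hypothesis \ref{hypo}, with $X$ of any dimension. Then the image in $X$ of the singular locus of $\HHm$ is closed of codimension at least three.
\end{corollary}

In section \ref{subsec free} we construct a morphism from any adapted resolution to $\HHm$. In section \ref{subsec curves} we find an adapted resolution for which this morphism contracts no curve, and in section \ref{subsec proof} we show that it is then an isomorphism.

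\subsection{Modules of covariants on an adapted resolution}\label{subsec free}

\begin{proposition}\label{prop free}
Let $\pi:Y\to X$ be an adapted resolution, and let $N\in\CC(G,W)$. Then $\pi^\flat N$ is locally free and $H^0(Y,\pi^\flat N)=N$. In particular, $\pi$ factors through $\HHm$.
\end{proposition}

\begin{proof}
Both assertions pass to direct summands, so we may assume that $N=Q^G$ with $Q$ projective over $P$. Put $\FF:=\pi^\flat N$, and let $\EE\subset N\otimes_AK$ be its double dual. Since $Y$ is a smooth surface, $\EE$ is locally free and $\EE/\FF$ has finite support.

We claim that $H^0(Y,\EE)=N$. An element $s\in H^0(Y,\EE)$ is a $G$-invariant rational section of the vector bundle $Q$ on $W$. Let $D\subset W$ be any prime divisor. As $\pi$ is adapted, $R_D$ is the local ring of $Y$ at a point of codimension at most one. The sheaves $\EE$ and $\FF$ agree at this point, so
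\[
s\in R_D\cdot N\subset\OO_{W,D}\cdot Q.
\]
Thus $s$ has no pole, and $s\in Q^G=N$ because $W$ is normal. This proves the claim.

By \eqref{eq vanishing}, the sequence
\[
0\to H^0(Y,\FF)\to H^0(Y,\EE)\to H^0(Y,\EE/\FF)\to0
\]
is exact. The first term contains $N$, and the second equals $N$. Hence the sheaf $\EE/\FF$, which has finite support, is zero. The last assertion follows from Lemma \ref{lem flattening}.
\end{proof}

\subsection{Detecting the exceptional curves}\label{subsec curves}

\begin{proposition}\label{prop curves}
There exist an adapted resolution $\pi:Y\to X$ and a module $N\in\CC(G,W)$ such that $\pi^\flat N$ has positive degree on every exceptional curve of $\pi$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction of $Y$.} Take any adapted resolution $Y_1\to X$, and let $E_1,\ldots,E_m$ be the curves on $Y_1$ that come from contracted divisors. The intersection form on the exceptional curves is negative definite. So there is an exceptional divisor $\Delta$, necessarily effective, such that $-\Delta$ has positive degree on $E_1,\ldots,E_m$ and degree zero on the other exceptional curves. By section \ref{subsec surfaces}, $\OO_{Y_1}(-\Delta)$ is generated by its module of sections $\mathfrak a$, which is an ideal of $A$.

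Let $X^\sharp\to X$ be the normalized blow-up of $\mathfrak a$. The morphism $Y_1\to X^\sharp$ contracts exactly the exceptional curves other than the $E_j$. On $X^\sharp$, the sheaf
\[
\LL:=\mathfrak a\,\OO_{X^\sharp}=\OO_{X^\sharp}\Big(-\sum_j a_jE_j\Big)
\]
is invertible, ample and globally generated, where $a_j$ is the coefficient of $E_j$ in $\Delta$. Let $\sigma:Y\to X^\sharp$ be the minimal resolution. The composition $\pi:Y\to X$ is an adapted resolution.

Every bundle $\pi^\flat N$ is globally generated, and $\CC(G,W)$ is closed under direct sums. So it suffices to find, for each exceptional curve of $\pi$ separately, a module with positive degree on that curve.

\emph{Step 2: the curves $E_j$.} For a contracted divisor $D$, the restriction of $\ord_D$ to $K$ equals $e_D\cdot\ord_{E_{j(D)}}$ for some index $j(D)$ and some integer $e_D\geq1$. Let $Q\subset P$ be the ideal of the divisor $\sum_De_Da_{j(D)}D$, the sum being taken over the contracted divisors. It is $G$-stable, and it is invertible because $W$ is smooth. For $n\geq0$, its powers satisfy
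\begin{equation}\label{eq powers}
(Q^n)^G=\{f\in A\mid\ord_{E_j}(f)\geq na_j\text{ for all }j\}=H^0(X^\sharp,\LL^n).
\end{equation}
Hence $Q^G\in\CC(G,W)$ and $\pi^\flat(Q^G)=\sigma^*\LL$. This bundle has positive degree on the strict transform of every $E_j$.

\emph{Step 3: the curves contracted by $\sigma$.} Let $E\subset Y$ be such a curve. Choose $s\in H^0(X^\sharp,\LL)=Q^G$ which generates $\LL$ at the point $\sigma(E)$. Let $X_s\subset X^\sharp$ be the open set where $s$ generates $\LL$, and let $W_s\subset W$ be the open set where $s$ generates $Q$. Both are affine, and their coordinate rings are the increasing unions
\[
k[X_s]=\bigcup_ns^{-n}H^0(X^\sharp,\LL^n),\qquad k[W_s]=\bigcup_ns^{-n}Q^n.
\]
By \eqref{eq powers}, $W_s\q G=X_s$. So $W_s$ satisfies Hypothesis \ref{hypo}.

The morphism $W_s\to X_s$ contracts no divisor. Indeed, let $D\subset W$ be a prime divisor which meets $W_s$. The image of its generic point is the center of $R_D$ on $X^\sharp$. By construction of $X^\sharp$, this center has codimension at most one.

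By Corollary \ref{cor equi}, $\HHm(G,W_s)$ is therefore the minimal resolution $\sigma^{-1}(X_s)$ of $X_s$. By Lemma \ref{lem flattening}(2), there is an $M\in\Irr(G)$ such that $\sigma^\flat\big(k[W_s]_{(M)}\big)$ has positive degree on $E$. Now
\[
k[W_s]_{(M)}=\bigcup_ns^{-n}\Hom^G(M,Q^n)
\]
is a finitely generated $k[X_s]$-module. So for large $n$ it is generated by $s^{-n}N$, where $N:=\Hom^G(M,Q^n)\in\CC(G,W)$. Multiplication by $s^{-n}$ then identifies the restriction of $\pi^\flat N$ to $\sigma^{-1}(X_s)$ with $\sigma^\flat\big(k[W_s]_{(M)}\big)$. Hence $\pi^\flat N$ has positive degree on $E$.
\end{proof}

\subsection{Proof of the main result}\label{subsec proof}

The next lemma is a variant of an argument in \cite{AV,GI}.

\begin{lemma}\label{lem det}
Let $\pi:Y\to X$ be a resolution, and let $\FF$ be a globally generated vector bundle of rank $r\geq1$ on $Y$. Then $\Lambda^rH^0(Y,\FF)\to H^0(Y,\det\FF)$ is surjective.
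\end{lemma}

\begin{proof}
We work near a point $x\in X$. Let $V$ be a finite-dimensional space of sections generating $\FF$. The $(r-1)$-tuples in $V$ that are linearly dependent at a given point of $Y$ form a subset of codimension at least two. Since $\pi^{-1}(x)$ has dimension at most one, a general tuple $s_1,\ldots,s_{r-1}$ is independent at all points of $\pi^{-1}(x)$. After shrinking $X$ around $x$, we obtain an exact sequence
\[
0\to\OO_Y^{r-1}\to\FF\to\det\FF\to0,
\]
whose last map is $s\mapsto s_1\wedge\cdots\wedge s_{r-1}\wedge s$. This map is surjective on global sections because $H^1(Y,\OO_Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm surface}]
Take $Y$ and $N\neq0$ as in Proposition \ref{prop curves}. By Proposition \ref{prop free}, there is an $X$-morphism $\phi:Y\to\HHm$, and $N=H^0(Y,\pi^\flat N)$. The line bundle $\det(\pi^\flat N)$ is ample over $X$. Replacing $N$ by a direct sum of copies of itself, we may assume that it is very ample. Let $r$ be the rank of $N$. By Lemma \ref{lem det}, $\Lambda^rN$ maps onto the sections of this line bundle, so it defines a closed immersion $Y\to\mathbb{P}_X(\Lambda^rN)$.

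The line bundle $\det(\gamma^\flat N)$ is also generated by $\Lambda^rN$, and its pullback by $\phi$ is $\det(\pi^\flat N)$. So our closed immersion factors as
\[
Y\xrightarrow{\ \phi\ }\HHm\longrightarrow\mathbb{P}_X(\Lambda^rN).
\]
Hence $\phi$ is a closed immersion. It is birational and $\HHm$ is integral, so it is an isomorphism. Thus $\gamma$ is an adapted resolution, and every adapted resolution factors through it by Proposition \ref{prop free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor codim two}]
The image is closed because $\gamma$ is projective. Let $x\in X$, let $H$ be the stabilizer of a point of the closed orbit over $x$, and let $V=V^H\oplus V'$ be the slice representation of $H$. The Luna stratum through $x$ has codimension $\dim(V'\q H)$, and there are finitely many strata. So it suffices to show that $\HHm$ is smooth over $x$ when $\dim(V'\q H)\leq2$.

By Luna's slice theorem \cite{Lu}, there is a smooth affine $H$-scheme $S$, with $S\q H$ irreducible, and there are \'etale morphisms from $S\q H$ to $X$ and to $V\q H$ with the following properties. The image of the first contains $x$, the pullback of $W$ is $G\times^HS$, and the pullback of $V$ is $S$. Equivariant vector bundles on $G\times^HS$ correspond to those on $S$, with the same invariant sections, so $\CC(G,G\times^HS)=\CC(H,S)$. By Lemma \ref{lem flattening} and \eqref{eq base change}, $\HHm$ is \'etale locally over $x$ isomorphic to
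\[
\HHm(H,V)=V^H\times\HHm(H,V').
\]
If $V'\q H$ is a surface, this is smooth by Theorem \ref{thm surface}. Otherwise $V'\q H$ is a point or a smooth curve, the quotient morphism of $V'$ is flat, and $\HHm(H,V')=V'\q H$.
\end{proof}

\section{Invariant deformations of orbit covers}\label{sec orbit}

\subsection{Setting and main results}

In this section $G$ is connected and semisimple, and we identify $\g$ with $\g^*$ by the Killing form. An \emph{orbit cover} is a homogeneous space $O=G/H$ with $G_x^\circ\subset H\subset G_x$ for some $x\in\g$. The boundary of $G\cdot x$ has codimension at least two in the closure. Hence $Z:=\Spec(k[O])$ is the normalization of $\overline{G\cdot x}$ in $k(O)$, and it contains $O$ as an open orbit whose complement has codimension at least two. We denote by $h_Z$ the Hilbert function of $Z$.

\begin{theorem}\label{thm unobstructed}
Let $O$ be an orbit cover, and let $Z=\Spec(k[O])\subset W$ be an equivariant closed embedding in a $G$-module. Then $\Hilb_{h_Z}^G(W)$ is smooth at $[Z]$. Its dimension at this point is $\dim(W/\g\cdot w)^{G_w}$, where $w\in O$.
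\end{theorem}

The \emph{asymptotic cone} of a closed subscheme of $\g$ is the subscheme defined by the top-degree forms of the elements of its ideal. It is the flat limit under homotheties.

\begin{theorem}\label{thm affine space}
Let $e\in\g$ be nilpotent, and assume that $Z=\overline{G\cdot e}$ is normal. Then the connected component of $[Z]$ in $\Hilb_{h_Z}^G(\g)$ is an affine space of dimension $\dim(\g_e^*)^{G_e}$. Its points are the $G$-stable closed subschemes with asymptotic cone $Z$, and each of them is a normal orbit closure.
\end{theorem}

In $\mathfrak{sl}_n$, all nilpotent orbit closures are normal, and every orbit closure lies in one of these components. This is the case treated in \cite{JR}.

\subsection{Poisson structures on invariant deformations}

Let $Z=\Spec(k[O])$, and put $B_0:=k[Z]$. The morphism $Z\to\g^*$ is given by an equivariant linear map $\mu_0:\g\to B_0$. The Kirillov-Kostant form pulls back to a symplectic form on $O$, which makes $B_0$ a Poisson algebra.

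Let $R$ be an Artinian local $k$-algebra with residue field $k$. A \emph{Poisson deformation} of $Z$ over $R$ is a flat Poisson $R$-algebra $B$ with a Poisson isomorphism $B\otimes_Rk\cong B_0$.

\begin{proposition}\label{prop namikawa}
For every surjection $R'\to R$ of such algebras, every Poisson deformation of $Z$ over $R$ lifts to $R'$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.1]{Na}, this holds for every affine symplectic variety. This means a normal affine variety whose smooth locus carries a symplectic form that extends regularly to a resolution. Let us check that $Z$ is one.

The form on $O$ extends to a symplectic form on the smooth locus of $Z$, since the complement of $O$ has codimension at least two. Let $L$ be the centralizer of the semisimple part of $x$. Then $H\subset L$, and $Z=G\times^LZ'$ with $Z'=\Spec(k[L/H])$. The space $L/H$ is a cover of a nilpotent orbit of $[L,L]$, so $Z'$ is a symplectic variety by \cite[Lemma 2.5]{Lo}. Therefore $Z'$, and hence $Z$, has rational Gorenstein singularities. The form then extends to a resolution by \cite[Theorem 1.4]{GKKP}.
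\end{proof}

\begin{proposition}\label{prop poisson}
Let $B$ be a flat $R$-algebra on which $G$ acts rationally by $R$-algebra automorphisms, with an equivariant isomorphism $B\otimes_Rk\cong B_0$. Then there are a bracket making $B$ a Poisson deformation of $Z$, and an equivariant lift $\mu:\g\to B$ of $\mu_0$, such that
\begin{equation}\label{eq moment}
\{\mu(\xi),b\}=\xi\cdot b\qquad\text{for all }\xi\in\g,\ b\in B.
\end{equation}
\end{proposition}

\begin{proof}
An equivariant lift $\mu$ exists because $G$ is reductive. Let $\ZZ^\circ\subset\Spec(B)$ be the open subscheme supported on $O$. It is smooth over $R$. By Nakayama's lemma, the action map from $\g\otimes\OO_{\ZZ^\circ}$ to the relative tangent bundle $T$ is surjective.

Define an alternating form on $\g\otimes\OO_{\ZZ^\circ}$ by
\[
\omega(\xi,\eta):=\mu([\xi,\eta])=\xi\cdot\mu(\eta).
\]
The second expression depends only on the image of $\xi$ in $T$. So $\omega$ descends to a relative $2$-form on $\ZZ^\circ$. It is $G$-invariant, and its contraction with $\xi\in\g$ is $\iota_\xi\omega=-d\mu(\xi)$. Cartan's formula gives $\iota_\xi d\omega=0$ for all $\xi$, so $\omega$ is closed. On the closed fiber it is the Kirillov-Kostant form, so it is nondegenerate.

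For a function $f$ on $\ZZ^\circ$, let $X_f$ be the vector field with $\iota_{X_f}\omega=-df$. Then $\{f,g\}:=X_f(g)$ is an $R$-linear Poisson bracket on $\OO(\ZZ^\circ)$, and $X_{\mu(\xi)}=\xi$. Finally, the restriction $B\to\OO(\ZZ^\circ)$ is bijective. This holds for $R=k$, and follows in general from flatness and the five lemma, by induction on the length of $R$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm unobstructed}]
The completed local ring at $[Z]$ prorepresents the functor of $G$-stable deformations of $Z$ inside $W$ \cite[Lemma 3.2]{LT}. So let $0\to J\to R'\to R\to0$ be a small extension, and let $\Spec(B)\subset W\times\Spec(R)$ be such a deformation. We have to lift it to $R'$.

Give $B$ the bracket and the map $\mu$ of Proposition \ref{prop poisson}. By \eqref{eq moment} and equivariance, $\mu$ is a homomorphism of Lie algebras. By Proposition \ref{prop namikawa}, $B$ lifts to a Poisson deformation $B'$ over $R'$, with an exact sequence
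\[
0\to J\otimes B_0\to B'\to B\to0.
\]
The obstruction to lifting $\mu$ to a Lie algebra homomorphism $\mu':\g\to B'$ lies in $H^2(\g,J\otimes B_0)$. This group vanishes by Whitehead's lemma, since $B_0$ is a direct sum of finite-dimensional modules. So $\mu'$ exists, and $\g$ acts on $B'$ through the $R'$-linear derivations $\{\mu'(\xi),\cdot\}$.

By \eqref{eq moment}, this action induces the given ones on $B$ and on $J\otimes B_0$. It is locally finite. Indeed, a cyclic submodule of $B'$ has finite-dimensional image in $B$, and its intersection with $J\otimes B_0$ is finitely generated because $U(\g)$ is Noetherian. Every simple submodule of $B'$ occurs in $B_0$, so the action integrates to $G$.

Now lift the equivariant linear map $W^*\to B$ to an equivariant linear map $W^*\to B'$. The induced homomorphism $k[W]\otimes R'\to B'$ is surjective by Nakayama's lemma, and it defines the required lift. This proves smoothness. Since $Z$ is normal and its boundary has codimension at least two, the tangent space is $(W/\g\cdot w)^{G_w}$ by \cite[Proposition 1.15(iii)]{AB}.
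\end{proof}

\begin{proof}[Proof of Theorem \ref{thm affine space}]
As $Z$ is normal, $k[Z]=k[G\cdot e]$. By Theorem \ref{thm unobstructed}, the Hilbert scheme is smooth at $[Z]$, of dimension $d=\dim(\g/[\g,e])^{G_e}=\dim(\g_e^*)^{G_e}$. The group $\Gm$ acts on it by homotheties, and fixes $[Z]$.

Let $I\subset k[\g]$ be the ideal of $Z$, and let $\varphi\in\Hom^G_{k[\g]}(I,k[Z])$ be a nonzero tangent vector which is homogeneous of degree $j$. We claim that $j<0$. The vector $\varphi$ corresponds to a nonzero $n\in\g/[\g,e]$, characterized by $\varphi(f)(e)=df_e(n)$ for $f\in I$. Let $\lambda$ be the cocharacter of an $\mathfrak{sl}_2$-triple through $e$, so that $\lambda(t)e=t^2e$. For $f\in I$ homogeneous of degree $m$, equivariance gives
\[
t^{2(m+j)}df_e(n)=\varphi(f)(t^2e)=df_{t^2e}(\lambda(t)n)=t^{2(m-1)}df_e(\lambda(t)n).
\]
Thus $\lambda(t)n=t^{2(j+1)}n$. The weights of $\lambda$ on $\g/[\g,e]$ are at most $0$, so $j\leq-1$, as claimed.

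Hence the cotangent space at $[Z]$ has strictly positive weights. By \cite[Theorem 4.7]{LT} and smoothness, $[Z]$ has a $\Gm$-stable open neighborhood $U\cong\AAA^d$ on which $\Gm$ acts linearly with positive weights. So $U$ is the set of points whose limit under homotheties is $[Z]$, that is, the set of $G$-stable subschemes with asymptotic cone $Z$.

Let $[Z_1]\in U$. The filtered ring $k[Z_1]$ has associated graded ring $k[Z]$, so it is a normal domain. Its only invariants are the constants, so $Z_1$ lies in one fiber of $\g\to\g\q G$. This fiber has finitely many orbits, and hence $Z_1$ is an orbit closure.

It remains to show that $U$ is closed. Consider the equivariant morphism $\Hilb_{h_Z}^G(\g)\to\g\q G$. If $[Z_1]\in U$ maps to $0$, then $Z_1$ is a nilpotent orbit closure. It is then a cone, so $Z_1=Z$. Thus the fiber of $U\to\g\q G$ over $0$ is supported at the origin, and this morphism is finite by the graded Nakayama lemma. Since the Hilbert scheme is separated, $U$ is closed in it.
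\end{proof}

\section{Examples}\label{sec examples}

\subsection{Two applications}

Theorem \ref{thm surface} computes $\HHm$ from the invariants alone, with no need for the equations of the universal family. Below, $V=k^2$, and $p_{ij}$ is the determinant of the $i$-th and $j$-th vectors.

First let $a,b$ be coprime odd positive integers, and let $G=GL(V)$ act on $W=\bigoplus_{i=1}^3V\otimes\det^{m_i}$, where
\[
m_1=\tfrac{a+b}{2},\qquad m_2=\tfrac{a-b}{2}-1,\qquad m_3=\tfrac{b-a}{2}-1.
\]
The invariants of $SL(V)$ form a polynomial ring in $p_{12},p_{13},p_{23}$, and these have weights $a,b,-1$. So $X=\AAA^2$, with coordinates $p_{12}p_{23}^a$ and $p_{13}p_{23}^b$. The only contracted divisor is $\{p_{23}=0\}$, and it gives the monomial valuation with weights $(a,b)$. Hence $\HHm$ is the minimal resolution of the $(a,b)$-weighted blow-up of the plane. So $\gamma$ can have arbitrarily many exceptional curves although $X$ is smooth.

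Next let $G=SL(V)\times\Gm^4$ act on $W=V^{\oplus4}\oplus k$. The torus scales the four vectors, numbered from $0$ to $3$, and acts on the last coordinate $c$ with weight $(-4,-2,-2,-2)$. Counting degrees, we find that the invariants are generated by
\[
u_i=c\,p_{01}p_{02}p_{03}\cdot p_{0i}\,p_{jl},\qquad\{i,j,l\}=\{1,2,3\},\ j<l.
\]
The Pl\"ucker relation gives $u_1-u_2+u_3=0$, and $X=\AAA^2$. The contracted divisors are $\{c=0\}$ and the three divisors $\{p_{0i}=0\}$. The first gives the order of vanishing at the origin. The others give the monomial valuations with weights $(2,1)$ in the coordinates $(u_i,u_j)$. So $\HHm$ is obtained by blowing up the origin, and then the three points where the exceptional curve meets the strict transforms of the lines $u_i=0$. This surface is not toric.

\subsection{Limits of the results}\label{sec limits}

\begin{remark}
The bound in Corollary \ref{cor codim two} is sharp, as a well-known example shows. Let $G=\mu_5$ act on $\AAA^3$ with weights $(1,2,3)$. On the open subset of $\HH$ where $1,x,y,z,y^2$ is a basis of the quotient, the ideals have the form
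\[
(x^2-c_1y,\ xy-c_2z,\ xz-c_3y^2,\ yz-c_4,\ z^2-c_5x,\ y^3-c_6x).
\]
Evaluating on general orbits gives $c_1=c_2c_3$ and $c_4=c_2c_5=c_3c_6$. So this chart of $\HHm$ is the quadric cone $c_2c_5=c_3c_6$.
\end{remark}

\begin{remark}
In Theorem \ref{thm surface}, one cannot replace $\HHm$ by $\HH$. Let $G=SL_2$, let $\mu_3$ be its diagonal subgroup of order three, and let $W=G\times^{\mu_3}\AAA^2$, where $\mu_3$ acts on $\AAA^2$ by scalars. The two nontrivial characters of $\mu_3$ are exchanged by the Weyl group, so they induce isomorphic $G$-modules. Hence, for $C=\Spec(k[x,y]/(x,y)^2)$, the subscheme $G\times^{\mu_3}C$ has Hilbert function $h_0$. The $\mu_3$-module $k[C]$ is locally constant in families, and here it is not the regular representation. So this point does not lie on the connected component of $\HH$ that contains $\HHm$.
\end{remark}

\begin{remark}
Unlike in $\mathfrak{sl}_n$, the component of an orbit closure need not be an affine space in general. Let $\g=\mathfrak{so}_8$, and let $\z=\{(a,a,a,b)\}$ be the center of the Levi subalgebra $\mathfrak{gl}_3\times\mathfrak{so}_2$. The stabilizer of $\z$ in the Weyl group acts on $\z$ as $\{\pm1\}$. So $\z/\{\pm1\}$ is the normalization of the image of $\z$ in $\g\q G$. By Theorem \ref{thm unobstructed}, the Hilbert scheme is smooth of dimension two at the orbit of a general element of $\z$, and these orbits form a two-dimensional family. The connected component containing them is projective over $\g\q G$ \cite[Proposition 3.12]{Br}. If it were an affine space, it would be finite and birational over the image of $\z$. It would then be isomorphic to the singular surface $\z/\{\pm1\}$, a contradiction. By Theorem \ref{thm affine space}, the asymptotic cone of these orbits is not a normal variety.
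\end{remark}

\end{document}
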